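\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Zd}{\mathbb{Z}_d}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Quantum Secure Multi-party Summation Based on Coded Entanglement Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quantum protocol with which $n$ participants, up to $t$ of them dishonest, add their secret data modulo $d$. It combines entanglement swapping with a Reed--Solomon code, needs no third party, and is private against arbitrary attacks. For long inputs it transmits $n(n-1)/(2(n-t))$ qudits per digit of the sum. The protocol of Chang, Wu, Guo and Lin transmits $2n$. Our cost is half that of the optimal scheme based on pairwise keys, and for every $t<n/2$ it is below the $n-1$ qudits needed to distribute one cat state. We prove that for $t\le n/3$ no quantum protocol is cheaper, even with unlimited public discussion. For larger $t$ we determine the optimal cost within a factor $4/3+O(1/n)$, and for $t=n-2$ we show that it is $n-O(\sqrt n)$.
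\end{abstract}

\section{Introduction}
Secure multi-party computation lets several parties evaluate a function of their data without disclosing the data \cite{Yao}. Over public classical channels this requires computational assumptions. Quantum channels remove these assumptions for some tasks, of which key distribution \cite{BB84} is the best known. Transmitted quantum particles then become the scarce resource, and one would like to know how many of them a task requires.

For the summation of $n$ secret inputs, three approaches have been developed. The first uses cat (GHZ) states. In 2005, Christandl and Wehner used them to compute a parity anonymously \cite{CW}. Hayashi and Koshiba added verification \cite{HK}, and a composable version appears in \cite{GP}. These protocols consume at least one $n$-party cat state per digit of the sum, and it was recently proved that such a state costs $n-1$ Bell pairs \cite{SunGHZ,SE,IRT}. The second approach uses entanglement swapping, which had earlier been applied to secret sharing \cite{Cabello,KBB,ZM}. Zhang \emph{et al.} summed along a chain of Bell pairs \cite{ZRS}. In 2021, Chang \emph{et al.} swapped cat states with Bell states \cite{CWGL}. Their protocol sends $2n$ qudits per digit, relies on a third party (TP) who does not collude, and is analyzed against particular attacks. The third approach distributes pairwise keys and masks the inputs classically \cite{Chaum}. Against $t$ colluders, Zhao and Sun showed that symmetric pairwise keys must total $n(n-1)/(n-t)$ digits per digit of the sum, and that this suffices \cite{ZS}. Sun found the same optimum for interactive protocols over private classical links \cite{SunSum}. Each key digit costs at least one transmitted qudit. A cost of $n/2$ qudits is known in a different model \cite{LYJ}, where entanglement is supplied for free and privacy is required only against a server.

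In this paper every two participants share Bell pairs, and each participant measures all of his halves jointly. A Reed--Solomon code determines the measurement, and each Bell pair then does the work of two key digits. This is not dense coding, since no further qudit is sent. We also prove a matching lower bound. Writing $Q(n,t)$ for the least possible number of qudits per digit, our main result is
\begin{equation}
Q(n,t)=\frac{n(n-1)}{2(n-t)}\qquad\text{for }1\le t\le n/3 .
\label{eq:main}
\end{equation}
The new ingredients are the coded measurement (Theorem \ref{th:swap}) and an entropy inequality for networks of Bell pairs (Lemma \ref{lem:net}). The proof of the latter uses the quantum Finner inequality of Renou \emph{et al.} \cite{Renou}, and a comparison with a run on product states as in \cite{SunGHZ,SE}. Our eavesdropping detection adapts the random hashing tests of \cite{LC,BCGST}.

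Section II sets up the measurement. Section III describes the protocol and Section IV proves its security. Section V proves the lower bounds. Section VI compares the result with earlier work and states what remains open.

\section{Preliminaries}
Let $d\ge2$ be any integer and $\xi=e^{2\pi{\rm i}/d}$. Logarithms are to base $d$, and vectors are over $\Zd$. We use the operators
\[
F=\frac1{\sqrt d}\sum_{j,k}\xi^{jk}\ket j\bra k,\qquad X=\sum_j\ket{j+1}\bra j,\qquad Z=\sum_j\xi^j\ket j\bra j
\]
and the bases $B_1=\{\ket j\}$ and $B_2=\{F\ket j\}$. For $u\in\Zd^\ell$ put $X^u=X^{u_1}\otimes\cdots\otimes X^{u_\ell}$, and likewise for $Z$. Then $Z^vX^u=\xi^{u\cdot v}X^uZ^v$.

The $g$-particle cat state is $\ket{\Psi_g}=d^{-1/2}\sum_j\ket j^{\otimes g}$, and the Bell state is $\ket\Phi=\ket{\Psi_2}$. Applying $F$ to one half of each of $\ell$ Bell states gives
\[
\ket\Gamma=d^{-\ell}\sum_{y,z\in\Zd^\ell}\xi^{y\cdot z}\ket y\ket z .
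\]
This state is symmetric in its two registers, and direct substitution gives
\begin{equation}
\bra\Gamma X^uZ^v\otimes X^{v'}Z^{u'}\ket\Gamma=
\begin{cases}\xi^{-u\cdot v}&\text{if }u=u'\text{ and }v=v',\\0&\text{otherwise.}\end{cases}
\label{eq:gamma}
\end{equation}
In the first case $\ket\Gamma$ is an eigenvector of the operator. We also need a generalized Reed--Solomon code, in a form valid for every $d$.

\begin{lemma}\label{lem:code}
Let $2\le h\le n-1$ and $2^\ell\ge n$. There is a $\Zd$-linear code $C$ of words $a=(a_1,\dots,a_n)$, $a_j\in\Zd^\ell$, such that

\textbf{(c1)} $a_1+\cdots+a_n=0$ for all $a\in C$;

\textbf{(c2)} restriction to any $h$ positions is a bijection from $C$ onto $(\Zd^\ell)^h$.
\end{lemma}
\begin{IEEEproof}
By the Chinese remainder theorem there is a monic $\mu\in\Zd[x]$ of degree $\ell$ that is irreducible modulo every prime $p\mid d$. Identify $\Zd^\ell$ with the ring $O=\Zd[x]/(\mu)$, whose maximal ideals are the $pO$. Take distinct $\alpha_1,\dots,\alpha_n\in O$ with coefficients in $\{0,1\}$. Their differences are nonzero modulo every $p$, hence units, so Lagrange interpolation at these points is valid. Put $v_j=\prod_{k\ne j}(\alpha_j-\alpha_k)^{-1}$. Let $C$ consist of the words $(v_jf(\alpha_j))_j$, where $f$ is a polynomial over $O$ of degree less than $h$. Interpolation at $h$ points gives (c2). Interpolation at all $n$ points shows that $\sum_jv_jf(\alpha_j)$ is the coefficient of degree $n-1$ in $f$, which is zero.
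\end{IEEEproof}

Now let participant $P_i$ hold an $\ell$-qudit register $R_{ij}$ for each $j\ne i$. In the \emph{network state}, every pair $R_{ij}R_{ji}$ is in the state $\ket\Gamma$. For $a\in C$ define an operator on the registers of $P_i$ by
\begin{equation}
W_i(a)=\bigotimes_{j\ne i}\big(X^{a_i}Z^{a_j}\big)_{R_{ij}} .
\label{eq:W}
\end{equation}
These operators commute. Indeed, $W_i(a)W_i(b)=\xi^\theta W_i(b)W_i(a)$, where by (c1)
\[
\theta=\sum_{j\ne i}(a_j\cdot b_i-b_j\cdot a_i)=-a_i\cdot b_i+b_i\cdot a_i=0 .
\]
By (c2), $C$ has a basis $a^{(1)},\dots,a^{(m)}$ over $\Zd$, with $m=h\ell$. The $d$-th power of $W_i(a^{(k)})$ is a scalar, so we can multiply this operator by a phase to obtain $V_{ik}$ with $V_{ik}^d=I$. By \eqref{eq:gamma}, the network state is an eigenvector of $V_{1k}\otimes\cdots\otimes V_{nk}$. The eigenvalue is a $d$-th root of unity, and we divide $V_{1k}$ by it so that it becomes $1$.

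The \emph{swapping measurement} of $P_i$ is the joint measurement of $V_{i1},\dots,V_{im}$. Its result is the vector $K_i\in\Zd^m$ for which the observed eigenvalues are $\xi^{K_{i1}},\dots,\xi^{K_{im}}$.

\begin{theorem}\label{th:swap}
(i) On the network state, $K_1+\cdots+K_n=0$.

(ii) Let $H$ be a set of at least $h$ participants, and let $R_{ij}R_{ji}$ be in the state $\ket\Gamma$ for all distinct $i,j\in H$. Let their other registers and an outside system $E$ be in any joint state. Let $\sigma(\kappa)$ be the unnormalized state of $E$ when the members of $H$ obtain the results $\kappa=(\kappa_i)_{i\in H}$. Then $\sigma(\kappa)$ depends only on $\sum_{i\in H}\kappa_i$.
\end{theorem}
\begin{IEEEproof}
Part (i) holds because each $V_{1k}\otimes\cdots\otimes V_{nk}$ has eigenvalue $1$. For (ii), put $V_i(u)=\prod_kV_{ik}^{u_k}$ for $u\in\Zd^m$. The projector onto the result $\kappa_i$ is $d^{-m}\sum_u\xi^{-u\cdot\kappa_i}V_i(u)$. If $\rho$ is the joint state, then
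\[
\sigma(\kappa)=d^{-m|H|}\sum_{(u^i)_{i\in H}}\xi^{-\sum_iu^i\cdot\kappa_i}\,
\Tr_H\Big[\rho\bigotimes_{i\in H}V_i(u^i)\Big].
\]
Up to a phase, $V_i(u^i)$ equals $W_i(b^i)$ for the codeword $b^i=\sum_ku^i_ka^{(k)}$. On $R_{ij}R_{ji}$ with $i,j\in H$, the product in the trace therefore acts as
\[
X^{b^i_i}Z^{b^i_j}\otimes X^{b^j_j}Z^{b^j_i}.
\]
By \eqref{eq:gamma}, the trace vanishes unless $b^i_j=b^j_j$ for all $i,j\in H$. In that case the codewords $b^i$ agree at every position in $H$, so they are equal by (c2). Only terms in which all the $u^i$ are equal survive, and these depend on $\kappa$ only through $\sum_i\kappa_i$.
\end{IEEEproof}

The operators \eqref{eq:W} commute for all words with zero sum. For $\ell=1$, the words with $a_i=0$ fix the differences between the $n-1$ qudits of $P_i$, and one word with $a_i=1$ fixes the relative phases. The joint eigenvectors are thus cat states, up to local shifts and phases. So the swapping measurement can be carried out as $\ell$ cat-basis measurements followed by classical processing. For $n=3$ it is the familiar swapping of three Bell pairs around a triangle (cf.\ \cite{ZM}).

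\section{The Proposed Protocol}
There are $n\ge3$ participants, and $P_i$ has a secret dataset $x_i\in\Zd^m$. They have an authenticated public broadcast channel and pairwise quantum channels, but no prior entanglement or keys. A TP without input may take part. A protocol has finitely many rounds and uses finite-dimensional systems. The broadcast record determines who acts next, who sends a qudit to whom, and the final output, which is either a vector or ``abort''.

Fix $1\le t\le n-2$ and put $h=n-t$. The adversary controls up to $t$ participants, chosen in advance, together with TP and all quantum channels. She has unlimited power and may speak last in every round. We call a protocol \emph{$(t,\varepsilon)$-secure} if it has the following two properties.

\emph{Correctness.} If nobody interferes, then for all inputs the output is $\sum_ix_i$ with probability at least $1-\varepsilon$.

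\emph{Privacy.} For every adversary, and any two choices of the honest inputs with the same sum, her final states are within trace distance $\varepsilon$. Her state includes the broadcast record.

Thus her view and the output can be simulated from the sum of the honest inputs alone. The \emph{cost} $N$ is the expected number of qudits transmitted when the inputs are uniform and nobody interferes. We define $Q(n,t)$ as the infimum of $\liminf N/m$ over sequences of $(t,\varepsilon)$-secure protocols with $m\to\infty$ and $\varepsilon\to0$.

We first describe the eavesdropping detection, with security parameter $\delta$. A group of $g$ participants has supposedly received $L+(g+1)\delta$ copies of $\ket{\Psi_g}$, each member holding one sequence of qudits. For an invertible matrix $A$ over $\Zd$, let $U_A\ket z=\ket{Az}$. After all members have confirmed receipt, they do the following.

\textbf{Detection 1:} Each member in turn leads one round. He broadcasts a uniformly random invertible matrix $A$ whose size is the current length of the sequences. Every member applies $U_A$, measures his first $\delta$ qudits in $B_1$, announces the results and removes these qudits. The group aborts unless $A$ is invertible and all announcements are equal.

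\textbf{Detection 2:} The first member leads one more such round, with $B_2$ in place of $B_1$. The group aborts unless $A$ is invertible and the announcements add up to zero.

Copies of $\ket{\Psi_g}$ form a state proportional to $\sum_z\ket z^{\otimes g}$, which $U_A^{\otimes g}$ fixes. Without interference, both detections therefore pass and leave $L$ copies.

The proposed protocol, \emph{Protocol A}, has four steps. We pad the inputs with zeros so that $m=h\ell$ with $2^\ell\ge n$.

\textbf{(1)} For each pair $i<j$, $P_i$ prepares $\ell+3\delta$ Bell states and sends one half of each to $P_j$.

\textbf{(2)} One after another, the pairs run Detections 1 and 2. If any pair aborts, everyone aborts. Otherwise, for each $i<j$, $P_j$ applies $F$ to each of his $\ell$ remaining qudits. The two remaining sequences are $R_{ij}$ and $R_{ji}$.

\textbf{(3)} Each $P_i$ performs the swapping measurement and obtains $K_i$.

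\textbf{(4)} Each $P_i$ broadcasts $q_i=x_i+K_i$. The output is $q_1+\cdots+q_n$.

The output is correct by Theorem \ref{th:swap}(i), and the cost is
\begin{equation}
N=\frac{n(n-1)}2\Big(\frac m{n-t}+3\delta\Big).
\label{eq:cost}
\end{equation}

For $t\ge n/2$ we use the known cat-state method \cite{CW,HK} with the same detections, and call it \emph{Protocol B}. Here $P_1$ distributes $m+(n+1)\delta$ copies of $\ket{\Psi_n}$, and all $n$ participants run the detections as one group. Each $P_i$ obtains $K_i$ by measuring his remaining qudits in $B_2$. These results add up to zero, and step (4) is unchanged. The cost is $(n-1)(m+(n+1)\delta)$. If TP distributes the states instead of $P_1$, the factor $n-1$ becomes $n$.

As an example of Protocol A, take $n=6$, $t=2$ and $d=7$, and leave out the detections. Since $\mathbb Z_7$ is a field with enough elements, $\ell=1$ suffices: the words $a^{(k)}=(j^k)_{j=1}^6$, $k=1,\dots,4$, span a code satisfying (c1) and (c2). Thus $P_i$ measures the four operators $\bigotimes_{j\ne i}X^{i^k}Z^{j^k}$. By \eqref{eq:gamma}, their products over $i$ have eigenvalues $1,1,\xi^3,1$, so $P_1$ subtracts $3$ from his third result. Table \ref{tab:ex} shows one possible outcome. Four digits are summed with $15$ qudits, whereas cat states need $20$, pairwise keys need $30$, and the protocol of \cite{CWGL} needs $48$.

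\begin{table}[h]
\caption{Protocol A with $n=6$, $t=2$, $d=7$.}\label{tab:ex}
\centering
\begin{tabular}{cccc}
\hline\hline
$i$&$x_i$&$K_i$&$q_i$\\\hline
1&(1,3,0,2)&(5,0,2,6)&(6,3,2,1)\\
2&(3,6,4,1)&(1,4,4,3)&(4,3,1,4)\\
3&(2,5,1,1)&(0,6,1,2)&(2,4,2,3)\\
4&(0,2,6,3)&(3,3,5,5)&(3,5,4,1)\\
5&(4,4,2,5)&(2,1,0,4)&(6,5,2,2)\\
6&(6,1,3,0)&(3,0,2,1)&(2,1,5,1)\\\hline
Sum&(2,0,2,5)&(0,0,0,0)&(2,0,2,5)\\
\hline\hline
\end{tabular}
\end{table}

\section{Security Analysis}
We prove the following statement, which places no restriction on the form of the attack.

\begin{theorem}\label{th:sec}
Let $\varepsilon=n^22^{1-\delta/2}$. Protocol A is $(t,\varepsilon)$-secure and Protocol B is $(n-2,\varepsilon)$-secure. If all participants are honest, then whatever TP and an eavesdropper do, a wrong sum is output with probability at most $\varepsilon$.
\end{theorem}

We begin with what the detections guarantee.

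\begin{lemma}\label{lem:det}
Let a group with at least one honest member run both detections on an arbitrary state. The resulting global state is within trace distance $2^{1-\delta/2}$ of a state in which, unless the group has aborted,

(i) the remaining sequences of the honest members lie in the span of the vectors $\ket z\otimes\cdots\otimes\ket z$;

(ii) if all members are honest, these sequences are in the state $\ket{\Psi_g}^{\otimes L}$.
\end{lemma}
\begin{IEEEproof}
Let $w\in\Zd^c$ be nonzero and let $A$ be a uniformly random invertible matrix. Some multiple $w'$ of $w$ has prime order $p$, and $Aw'$ is uniform over the $p^c-1$ vectors of order $p$. Hence
\begin{equation}
\Pr[\text{the first $\delta$ entries of $Aw$ vanish}]\le\frac{p^{c-\delta}-1}{p^c-1}\le2^{-\delta}.
\label{eq:hash}
\end{equation}

Consider a round of Detection 1 led by an honest member. The state of the honest sequences before this round is independent of $A$. Call the round bad if the honest results agree but the remaining honest sequences lie outside the subspace in (i). This event is diagonal in $B_1$. We may therefore compute its probability as if the honest sequences had been measured in $B_1$ beforehand, with results $z_i$. If all the $z_i$ are equal, the round is not bad. Otherwise \eqref{eq:hash}, applied to a nonzero difference $z_i-z_j$, bounds the probability by $2^{-\delta}$.

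The round passes only if the honest results agree. So the projector onto ``abort or (i)'' has expectation at least $1-2^{-\delta}$. By the gentle measurement lemma \cite{Wilde}, projecting and renormalizing moves the state by at most $2^{-\delta/2}$. Later rounds preserve (i), since all honest members apply the same $U_A$ and remove the same positions.

Now suppose that all members are honest. On the labels of $B_2$, the operator $U_A$ acts as $(A^{\rm T})^{-1}$, which is again uniform. Apply the same argument to Detection 2, with $w$ the sum of the members' $B_2$ labels. At a further distance of $2^{-\delta/2}$, we may project the remaining sequences onto the subspace where the $B_2$ labels add up to zero. The projector is $d^{-L}\sum_u(X^u)^{\otimes g}$. It commutes with the projector of (i), and their product is the projector onto $\ket{\Psi_g}^{\otimes L}$.
\end{IEEEproof}

\subsection{Attack by dishonest participants}
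Let $H$ be the set of honest participants. Let $E$ be everything the adversary holds after the detections, including the systems of TP and the broadcast record. The honest inputs have not yet been used, so the state at this point is independent of them.

\emph{Case 1: Protocol A.} Apply Lemma \ref{lem:det} to each pair inside $H$ in turn. At a total distance of at most $\binom n22^{1-\delta/2}\le\varepsilon/2$, we may assume that every such pair holds $\ket\Gamma$ unless the protocol has aborted. Since $|H|\ge h$, Theorem \ref{th:swap}(ii) shows that $\sigma(\kappa)$ depends only on $\sum_{i\in H}\kappa_i$. Nothing is assumed about the registers shared with dishonest participants.

\emph{Case 2: Protocol B.} At a distance of at most $\varepsilon/2$ we may assume Lemma \ref{lem:det}(i). Giving the adversary a purification, we can write the non-aborting state as $\sum_z\ket z^{\otimes|H|}\ket{e_z}_E$. The results $\kappa$ leave $E$ in the unnormalized state $d^{-m|H|/2}\sum_z\xi^{-z\cdot\sum_i\kappa_i}\ket{e_z}$. Again $\sigma(\kappa)$ depends only on $\sum_{i\in H}\kappa_i$.

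In both cases we may hand the adversary all honest announcements $q=(q_i)_{i\in H}$ before she acts again. On the non-aborting branch she then holds
\[
\sum_q\ket q\bra q\otimes\sigma\big((q_i-x_i)_{i\in H}\big),
\]
which depends only on $\sum_{i\in H}x_i$. The aborting branch does not depend on the inputs at all. For two choices of inputs with the same sum, her actual final states are therefore within $\varepsilon/2$ of a common state. This proves privacy.

\subsection{Attack by TP or an outside eavesdropper}
Privacy follows from the preceding argument, with $H$ the set of all participants. Moreover, by Lemma \ref{lem:det}(ii), the state is within $\varepsilon/2$ of one in which the protocol has aborted or the participants hold exactly the intended states. In the latter case $\sum_iK_i=0$ and the output is correct. This completes the proof of Theorem \ref{th:sec}.

The adversary can always force an abort, and a dishonest participant who speaks last can choose his input after learning the honest sum. If the announcements in step (4) are simultaneous, the latter is excluded. The output is then $\sum_{i\in H}x_i$ plus an offset that is independent of the honest inputs.

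\section{Efficiency Analysis}
\begin{theorem}\label{th:main}
Let $d\ge2$, $n\ge3$ and $1\le t\le n-2$.

(a) $Q(n,t)\le\min\big\{\frac{n(n-1)}{2(n-t)},\,n-1\big\}$.

(b) If $t\le n/3$, then $Q(n,t)=\frac{n(n-1)}{2(n-t)}$.

(c) For every integer $k$ with $3\le k\le\frac{2n}{n-t}$, we have $Q(n,t)\ge\frac{k(2n-k)}{2(k+1)}$.

(d) If qudits may travel only between TP and a participant, as in \cite{CWGL}, the optimal cost per digit is exactly $n$.
\end{theorem}

Taking $k=3$ in (c) gives $Q(n,t)\ge3n/4-9/8$ for all $t\ge n/3$. The bound in (c) can also be written as $n-(2n+k^2)/(2k+2)$. Taking $k=\lfloor\sqrt{2n}\rfloor$ therefore gives
\[
n-\sqrt{2n}\le Q(n,t)\le n-1\qquad\text{if }n\ge5\text{ and }n-t\le\sqrt{2n}.
\]

Part (a) and the upper bound in (d) follow from Theorem \ref{th:sec} and the costs in Section III, with $\delta=\lceil\sqrt m\,\rceil$. For the lower bounds, fix any $(t,\varepsilon)$-secure protocol. Except in (d), let $P_1$ play the role of TP. This does not raise the cost, and it preserves security because the adversary was allowed to control TP.

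We consider a \emph{purified run}. Each $P_i$ prepares his input register in the uniform superposition and uses it only as a control. He keeps all ancillas, and performs coherently every measurement whose result is not broadcast. Each transmission is replaced by teleportation through a fresh Bell pair. The teleportation messages are uniform and independent of everything else, so they affect neither correctness nor privacy.

Let $Y$ be the broadcast record. A value $y$ determines a network $\ket{\Omega_y}$ of $N_y$ Bell pairs and local operators $M_{i,y}$ such that
\begin{equation}
\sqrt{p_y}\,\ket{\psi_y}=(M_{1,y}\otimes\cdots\otimes M_{n,y})\ket{\Omega_y}.
\label{eq:branch}
\end{equation}
Here $p_y$ is the probability of $y$, $\ket{\psi_y}$ is the final state, and $N=\sum_yp_yN_y$. For a set $J$ of participants, let $A_J$ denote their registers and $\rho_{J,y}$ their reduced state. With $S$ the von Neumann entropy, put
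\[
e(J)=\sum_yp_yS(\rho_{J,y}).
\]
Since $\ket{\psi_y}$ is pure, $e(J)=e(J^c)$.

\subsection{Entropies required by security}
\begin{lemma}\label{lem:priv}
Let $\eta=2\varepsilon nm+2$. For every $i$ and every set $H$ with $|H|\ge h$,
\[
e(i)\ge m-2\eta,\qquad e(H)\le\sum_{i\in H}e(i)-(|H|-1)m+(2n+1)\eta .
\]
\end{lemma}
\begin{IEEEproof}
Let $D_J$ be the result of measuring the input registers of $J$ in $B_1$ at the end. This measurement commutes with the run. To everyone else, the members of $J$ therefore behave as honest participants with uniform inputs $D_J$. The measurement does not change the state of $A_{J^c}$, and the global state given $D_J$ and $Y$ is pure. Hence
\begin{equation}
e(J)=S(A_{J^c}|Y)=S(A_J|D_JY)+I(D_J:A_{J^c}|Y).
\label{eq:split}
\end{equation}

The purified participants outside $H$ form an admissible adversary. By privacy, the state of $D_HA_{H^c}Y$ is within $\varepsilon$ of one in which $D_H$ is uniform and $A_{H^c}Y$ depends only on $\sum_{i\in H}D_i$. In that state $I(D_H:A_{H^c}Y)\le m$, and $I(D_i:Y)=0$ for $i\in H$. For states within trace distance $\varepsilon$, the values of $S(D|B)$ differ by at most $2\varepsilon\log\dim D+2$, whatever the size of $B$ \cite{Winter}. So in the actual state
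\begin{equation}
I(D_H:A_{H^c}|Y)\le m+\eta,\qquad S(D_i|Y)\ge m-\eta .
\label{eq:leak}
\end{equation}
The second bound holds for every $i$, since $H$ may be the set of all participants.

By correctness and Fano's inequality, $S(D_i|D_{\{i\}^c}Y)\le\varepsilon m+1\le\eta$. Therefore $I(D_i:A_{\{i\}^c}|Y)\ge m-2\eta$, and \eqref{eq:split} gives
\[
0\le S(A_i|D_iY)\le e(i)-m+2\eta .
\]
This proves the first claim. By subadditivity and concavity, $S(A_H|D_HY)\le\sum_{i\in H}S(A_i|D_iY)$. Inserting these bounds and \eqref{eq:leak} into \eqref{eq:split} with $J=H$ proves the second.
\end{IEEEproof}

\subsection{Entropies allowed by the transmitted qudits}
Security thus requires large sets to have much less entropy than their members have in total. The next lemma limits how far local operations and public discussion can bring this about.

\begin{lemma}\label{lem:net}
Partition the participants into blocks $J_1,\dots,J_k$. Let $N'$ be the expected number of qudits whose sender and receiver lie in the same block. Then
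\begin{equation}
2\sum_{i=1}^ne(i)-\sum_{a=1}^ke(J_a)\le2N+2N'.
\label{eq:net}
\end{equation}
\end{lemma}
\begin{IEEEproof}
If every Bell pair were replaced by two maximally mixed qudits, the record $y$ would have probability
\[
\tilde p_y=d^{-2N_y}\prod_i\Tr(M_{i,y}M_{i,y}^\dagger).
\]
These numbers sum to one. Fix $y$ with $p_y>0$, let $c_y$ be the number of its Bell pairs that join different blocks, and drop $y$ from the operators and states. Put $E_i=M_iM_i^\dagger$. By \eqref{eq:branch}, the support of $\rho_i$ lies in that of $E_i$, so $\lambda_i=\Tr(\rho_i\log E_i)$ is finite. The relative entropy of $\rho_i$ with respect to $E_i/\Tr E_i$ is nonnegative, so $S(\rho_i)\le\log\Tr E_i-\lambda_i$. Summing over $i$ gives
\begin{equation}
\sum_iS(\rho_i)\le2N_y+\log\tilde p_y-\sum_i\lambda_i .
\label{eq:up}
\end{equation}
We claim that
\begin{equation}
\sum_aS(\rho_{J_a})\ge2c_y+2\log p_y-2\sum_i\lambda_i .
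\label{eq:low}
\end{equation}
Subtracting \eqref{eq:low} from twice \eqref{eq:up} cancels the $\lambda_i$ and leaves the upper bound $2N_y+2(N_y-c_y)+2\log(\tilde p_y/p_y)$. Since $\sum_yp_y\log(\tilde p_y/p_y)\le0$, averaging over $y$ gives \eqref{eq:net}.

It remains to prove \eqref{eq:low}. Let $\ket\Omega$ be any network of Bell pairs, $c$ of which join different blocks, and let $G_a$ act on block $a$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, we have the following form of the quantum Finner inequality \cite{Renou}:
\begin{equation}
\big|\bra\Omega G_1\otimes\cdots\otimes G_k\ket\Omega\big|\le d^{-c}\prod_a\|G_a\|_2 .
\label{eq:finner}
\end{equation}
To see this, first sandwich each $G_a$ between the Bell states inside its block, which does not increase its norm. What remains is $d^{-c}$ times a sum of products of matrix entries, in which every summation index occurs in exactly two factors. Merge the factors one at a time, summing over the shared indices. Each merge is a matrix product, and $\|GG'\|_2\le\|G\|_2\|G'\|_2$. This gives \eqref{eq:finner}.

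Now take $\nu$ copies of the branch and fix $\zeta>0$. Write $M_{(a)}=\bigotimes_{i\in J_a}M_i$, $\lambda_{(a)}=\sum_{i\in J_a}\lambda_i$ and $S_a=S(\rho_{J_a})$. Let $\Pi_a$ be the spectral projector of $(M_{(a)}M_{(a)}^\dagger)^{\otimes\nu}$ onto the eigenvalues at most $d^{\nu(\lambda_{(a)}+\zeta)}$. Let $\Lambda_a$ be the spectral projector of $\rho_{J_a}^{\otimes\nu}$ onto the eigenvalues at least $d^{-\nu(S_a+\zeta)}$. Its rank is at most $d^{\nu(S_a+\zeta)}$.

In the state $\ket\psi$, the observables $\log(M_{(a)}M_{(a)}^\dagger)$ and $-\log\rho_{J_a}$ have means $\lambda_{(a)}$ and $S_a$. By the law of large numbers, each $\Pi_a$ and each $\Lambda_a$ changes $\ket\psi^{\otimes\nu}$ by a vector of norm $o(1)$ as $\nu\to\infty$. Hence $\bigotimes_a\Pi_a\Lambda_a\Pi_a$ has expectation $1-o(1)$. Put
\[
G_a=(M_{(a)}^{\otimes\nu})^\dagger\,\Pi_a\Lambda_a\Pi_a\,M_{(a)}^{\otimes\nu}.
\]
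Then
\[
\|G_a\|_2\le\|\Pi_aM_{(a)}^{\otimes\nu}\|_\infty^2\,\|\Lambda_a\|_2\le d^{\nu(\lambda_{(a)}+S_a/2+3\zeta/2)} .
\]
By \eqref{eq:branch}, and \eqref{eq:finner} applied to $\ket{\Omega_y}^{\otimes\nu}$,
\[
(1-o(1))\,p_y^\nu\le d^{-\nu c_y}\prod_ad^{\nu(\lambda_{(a)}+S_a/2+3\zeta/2)} .
\]
Take logarithms, divide by $\nu$, and let $\nu\to\infty$ and then $\zeta\to0$. This yields \eqref{eq:low}.
\end{IEEEproof}

\subsection{The lower bounds}
Consider a sequence of protocols with $m\to\infty$ and $\varepsilon\to0$, so that $\eta=o(m)$. Let $e_b$ be the average of $e(J)$ over all sets of size $b$. Lemma \ref{lem:priv} gives
\begin{equation}
e_1\ge m-o(m),\qquad e_r\le re_1-(r-1)m+o(m)\quad(r\ge h).
\label{eq:A}
\end{equation}
Averaging Lemma \ref{lem:net} over all partitions with block sizes $n_1,\dots,n_k$ gives
\begin{equation}
2ne_1-\sum_ae_{n_a}\le2N(1+\beta),\qquad\beta=\sum_a\frac{n_a(n_a-1)}{n(n-1)},
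\label{eq:B}
\end{equation}
because $\beta$ is the probability that a given pair lies in one block. For the partition into single participants, this reads $e_1\le2N/n$.

\emph{Proof of (b).} Use three blocks of size $t$ and $n-3t$ blocks of size one. Then \eqref{eq:B} becomes
\[
(n+3t)e_1-3e_t\le2N\Big(1+\frac{3t(t-1)}{n(n-1)}\Big).
\]
By purity $e_t=e_h$, which \eqref{eq:A} bounds from above. Since $3h-n-3t=2(n-3t)\ge0$ and $e_1\le2N/n$, we obtain
\begin{align*}
3(h-1)m-o(m)&\le2N\Big(1+\frac{3t(t-1)}{n(n-1)}\Big)+2(n-3t)e_1\\
&\le6N\,\frac{t(t-1)+(n-2t)(n-1)}{n(n-1)}=6N\,\frac{h(h-1)}{n(n-1)} .
\end{align*}
Hence $\liminf N/m\ge n(n-1)/(2h)$, which matches (a).

\emph{Proof of (c).} Note that $k\le n$, since $h\ge2$. Use $k$ blocks of sizes $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Then $n_a-1\le(n-1)/k$, so $\beta\le1/k$. Put $r=\lfloor2n/k\rfloor$. We have $r\ge h$, $r\ge n_a$, and $n_a+r\le\lceil n/3\rceil+\lfloor2n/3\rfloor=n$. For disjoint sets, weak monotonicity of entropy \cite{Wilde} gives
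\[
e(J)+e(J')\le e(J\cup J'')+e(J'\cup J'').
\]
Averaging with $|J|=|J'|=n_a$ and $|J''|=r-n_a$ shows that $e_{n_a}\le e_r$. By \eqref{eq:B}, \eqref{eq:A} and $kr\le2n$,
\[
2N\Big(1+\frac1k\Big)\ge2ne_1-ke_r\ge(2n-kr)e_1+k(r-1)m-o(m)\ge(2n-k)m-o(m).
\]

\emph{Proof of (d).} Keep TP as a separate purified system, included in every complement. The proof that $e(i)\ge m-2\eta$ is unchanged. Local measurements do not increase the average entanglement between $P_i$ and the rest, and each Bell pair at $P_i$ increases it by one. So $P_i$ sends or receives at least $m-2\eta$ qudits on average. Each qudit involves only one participant, so $N\ge n(m-2\eta)$. This completes the proof of Theorem \ref{th:main}.

\subsection{Stabilizer protocols}
For a natural class of protocols, \eqref{eq:main} extends to every honest majority. Let $d$ be prime. Call a protocol a \emph{stabilizer protocol} if every $M_{i,y}^\dagger M_{i,y}$ is a multiple of the projector onto a stabilizer code. This holds when all local operations, including those on the inputs, are Clifford gates and preparations and measurements in $B_1$, chosen according to the public record. Protocols A and B are of this kind.

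\begin{theorem}\label{th:stab}
For prime $d$ and $t<n/2$, the optimal cost per digit of stabilizer protocols is $\frac{n(n-1)}{2(n-t)}$.
\end{theorem}
\begin{IEEEproof}
Only the lower bound is needed. Fix $y$ with $p_y>0$. By the polar decomposition, $\ket{\psi_y}$ is proportional to $\Pi\ket{\Omega_y}$ up to local isometries, where $\Pi$ is a tensor product of local stabilizer projectors. Let these have $g$ independent generators in total. Counting ranks gives $\sum_iS(\rho_i)\le2N_y-g$.

Label the Bell basis of the network by $\Zd^{2N_y}$, with two coordinates for each pair and label $0$ for $\ket{\Omega_y}$. The projector $\Pi$ is the average of its stabilizer group, and each group element maps $\ket{\Omega_y}$ to a basis vector, up to a phase. As $\Pi\ket{\Omega_y}\ne0$, the elements with label $0$ fix $\ket{\Omega_y}$. So $\Pi\ket{\Omega_y}$ is a superposition, with coefficients of equal modulus, over a subspace $\mathcal L$ of labels with $\dim\mathcal L\le g$.

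For a set $H$ of size $h$, let $c_H$ be the number of pairs joining $H$ to $H^c$. Let $\mathcal L_H\subseteq\mathcal L$ consist of the labels that vanish on all other pairs. Projecting those other pairs onto $\ket\Phi$ does not increase the Schmidt rank between $H$ and $H^c$. The resulting state has squared overlap $1/|\mathcal L_H|$ with $c_H$ Bell states, so its Schmidt rank is at least $d^{c_H}/|\mathcal L_H|$. Stabilizer states have flat Schmidt spectra, and therefore $S(\rho_H)\ge c_H-\dim\mathcal L_H$.

Choose $\dim\mathcal L$ coordinates that determine the elements of $\mathcal L$. Then $\dim\mathcal L_H$ is at most the number of these coordinates that belong to pairs joining $H$ to $H^c$. A random $H$ separates a given pair with probability $\gamma=2th/(n(n-1))$. So the average of $S(\rho_H)$ over $H$ is at least $\gamma(N_y-g)$. Let $\bar g$ be the average of $g$ over $y$. Since $2t\le n-1$, we have $\gamma\le h/n$, and \eqref{eq:A} gives
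\[
(h-1)m-o(m)\le he_1-e_h\le\frac hn(2N-\bar g)-\gamma(N-\bar g)\le\Big(\frac{2h}n-\gamma\Big)N=\frac{2h(h-1)}{n(n-1)}\,N .
\]
Dividing by $(h-1)m$ proves the bound.
\end{IEEEproof}

\section{Summary and Conclusion}
Table \ref{tab:cmp} compares the costs for long inputs. The qudits used for detection are left out for the earlier protocols. For ours they vanish per digit, by \eqref{eq:cost}.

\begin{table}[h]
\caption{Transmitted qudits per digit of the sum.}\label{tab:cmp}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllcc}
\hline\hline
Protocol&Information carriers&Third party&Cost&$n=12$, $t=4$\\\hline
Chang \emph{et al.} \cite{CWGL}&Cat and Bell states&Must not collude&$2n$&$24$\\
Key distribution with \cite{ZS}&Pairwise keys&None&$\frac{n(n-1)}{n-t}$&$16.5$\\
Refs.\ \cite{CW,HK,GP}&Cat states&None&$\ge n-1$&$\ge11$\\
Protocol A&Bell states&None&$\frac{n(n-1)}{2(n-t)}$&$8.25$\\
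Lower bound for $t\le n/3$&Any&None or untrusted&$\frac{n(n-1)}{2(n-t)}$&$8.25$\\
\hline\hline
\end{tabular}
\end{table}

With an honest majority, coded entanglement swapping is cheaper than each of these earlier methods. When at most a third of the participants collude, no protocol is cheaper. When all but $\sqrt{2n}$ of them may collude, cat states are optimal up to an additive $\sqrt{2n}$. In the star network of \cite{CWGL}, the optimal cost is $n$, and it is attained even if TP colludes with $n-2$ participants.

We have not determined $Q(n,t)$ exactly for $t>n/3$. We conjecture that Theorem \ref{th:main}(a) is always tight, which Theorem \ref{th:stab} confirms for stabilizer protocols with $t<n/2$. Our protocols also assume trusted local devices with quantum memory, unlike the self-testing protocol of \cite{HK}, and our costs refer to noiseless channels. Entanglement purification can precede the detections without affecting privacy, because Lemma \ref{lem:det} holds for any incoming state. The optimal cost over noisy channels remains open.

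\end{document}
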